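# Optimal dynamical mean-field theory of noisy spiking neuron ensembles: A sharp error law for the Hodgkin-Huxley model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical mean-field approximation (DMA) of Hasegawa [Phys. Rev. E **68**, 041909 (2003)] replaces $N$ noisy $K$-variable neurons by $K(K+2)$ deterministic differential equations (DEs). We embed DMA in a family of closures with proved error bounds, and show that this family is optimal for Hodgkin-Huxley (HH) ensembles. Let $\beta$ be the noise strength, $c$ the noise correlation between neurons, and $s=c+(1-c)/N$. A cumulant variable of order $k$ linking $r$ neurons is assigned the weight $\beta^{2(k-1)}s^{r-1}$. Keeping the $d$ heaviest variables gives $d$ DEs whose error on a finite time interval is at most a constant times the next weight, uniformly in $N$, $c$ and the input. For coupled HH neurons, *no* model with $d$ continuous state variables predicts the mean potential with a worst-case error of smaller order. This holds for weak noise, for $c$ bounded away from 1, and for all $N$ above a threshold depending only on $d$. In particular, the error of DMA is exactly of order $\beta^4$. For an error of order $\beta^6$, the necessary and sufficient number of DEs is 104 when $s$ is bounded below, 44 when $s$ is of order $\beta^2$, and 34 when $s=O(\beta^4)$.

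## I. INTRODUCTION

Cortical neurons work in large groups and in a noisy environment. A group of $N$ neurons with $K$ variables each obeys $KN$ stochastic differential equations (DEs), where $K=4$ for the Hodgkin-Huxley (HH) model [1]. A direct simulation has to be repeated over many trials for every stimulus, so a deterministic description is desirable. Two kinds are in use: (i) population densities and (ii) moment equations.

In approach (i), the limit $N\to\infty$ has been established for HH networks [2]. For various mean-field systems, correlations among $r$ particles are known to be $O(N^{1-r})$, and corrections to the limit have been justified to all orders in $1/N$ [3]. The resulting descriptions are partial DEs.

In approach (ii), the method of Rodriguez and Tuckwell [4] uses $KN(KN+3)/2$ ordinary DEs, which is 80 600 for 100 HH neurons. Hasegawa's dynamical mean-field approximation (DMA) [5,6] uses $K(K+2)$, which is 24 for any $N$. It includes fourth moments by a Gaussian decoupling (see also [7]), and it was tested against simulations. Truncations at higher cumulants have been studied in chemical kinetics [8], oscillator populations and mean-field diffusions [9], and small-noise filtering [10]. These studies analyze or test a chosen truncation. They leave open whether a different model of the same size could do better.

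Limits on model size are known in other settings. For linear systems they are given by Hankel singular values and widths [11], and Lie algebras have been used to exclude exact finite-dimensional filters [12]. For one stochastic HH neuron, Lie brackets yield Hörmander's condition [13]. We know of no lower bound on the error of approximate models of HH ensembles.

This paper has two purposes. The first is to extend DMA to closures of any size, with an error bound uniform in the ensemble size and the noise correlation (Theorem 1). The second is to prove the matching lower bound for HH ensembles, against every model of the same dimension (Theorem 2). Cumulant truncation is an old idea, and the separate scalings in the noise and in $N$ are familiar [3,8]. What we add is their joint law and the proof that it cannot be beaten. That proof combines nonlinear control theory [14,15] with the Borsuk-Ulam argument of nonlinear approximation theory [16].

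In Sec. II we construct the closures for a general ensemble. Their optimality for HH ensembles is proved in Sec. III, and the required numbers of equations are worked out in Sec. IV. Section V gives conclusions and limitations. The longer proofs are placed in Appendices A–C.

## II. CLOSURES FOR A GENERAL NEURON ENSEMBLE

### A. Equations of motion

Let $x_i\in\mathbb R^K$ be the state of neuron $i$, let $v_i$ be its membrane potential, and let $e_v$ be the corresponding unit vector. For $N\ge2$, the ensemble of Ref. [6] is

$$
dx_i=\Phi_i\,dt+\beta e_v\,dW_i,\qquad 
\Phi_i=F(x_i)+e_v\Big[\nu w\sum_{j\ne i}G(v_j)+I(t)\Big],\qquad x_i(0)=x_0. \tag{1}
$$

The $W_i$ are standard Wiener processes with mutual correlation $c\in[0,1]$. In the notation of [6], $\beta=\beta_0$ and $c=(\beta_1/\beta_0)^2$. We put

$$
\varepsilon=\beta^2,\qquad \nu=\frac1{N-1},\qquad s=c+\frac{1-c}{N},\qquad \eta=\frac1{Ns},
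$$

so that $\nu,s,\eta\in(0,1]$. We fix $T>0$ and $I_-<I_+$. An *input* is any measurable function $I:[0,T]\to[I_-,I_+]$.

We assume that $F$ and $G$ are smooth and that $G$ and $G'$ are bounded. We also assume that, for $0\le\beta\le1$, the solution exists on $[0,T]$ and satisfies

$$
|x_i(t)|+|F(x_i(t))|\le C_0e^{C_0\varrho_i},\qquad \varrho_i=\beta\max_{t\le T}|W_i(t)|. \tag{2}
$$

This is verified for HH neurons in Sec. III A. All constants, including $C_0$ and those implicit in $O(\cdot)$, are independent of $\beta$, $N$, $c$, $t$ and the input. They may depend on the other data and on the truncation orders.

The joint cumulants are generated by the formal series $\Lambda=\ln E\exp(\sum_ip_i\cdot x_i)$, which is symmetric in $p_1,\dots,p_N\in\mathbb R^K$. For a nonzero multi-index $\alpha\in\mathbb N^K$ let $P_\alpha=\sum_ip_i^\alpha$. An *index* is a multiset $A=\{\alpha_1,\dots,\alpha_r\}$ of such multi-indices. Its *order* is $k=\sum_j|\alpha_j|$, and $P_A=\prod_jP_{\alpha_j}$.

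If $r\le N$, then $P_A$ is a nonzero multiple of the symmetrization of $p_1^{\alpha_1}\cdots p_r^{\alpha_r}$, plus monomials involving fewer neurons. Hence the $P_A$ span the symmetric polynomials without constant term, and those of order at most $N$ are linearly independent. We therefore write

$$
\Lambda=\sum_A\lambda_AP_A=\mu\cdot P+\tilde\Lambda ,\qquad \mu\cdot P=\sum_a\mu_aP_{e_a}, \tag{3}
$$

where $\mu$ is the mean state and $\tilde\Lambda$ contains the orders $k\ge2$.

In the closures, the $P_\alpha$ are treated as independent symbols of degree $|\alpha|$. Let $\mathcal P_\ell$ be the span of the $P_A$ with $1\le k\le\ell$, let $\pi_\ell$ be the projection onto it, and let $D_\ell=\dim\mathcal P_\ell$. Then $D_1=K$ and $D_2=K(K+2)$.

Write $P_v=\sum_ip_{iv}$, $P_{vv}=\sum_ip_{iv}^2$ and $E_p[Z]=E[Ze^{p\cdot x}]/E[e^{p\cdot x}]$. Itô's formula gives the exact identity of formal series

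$$
\partial_t\Lambda=\sum_ip_i\cdot E_p[\Phi_i]+\frac\varepsilon2\big[(1-c)P_{vv}+cP_v^2\big]. \tag{4}
$$

For a polynomial $g$ we have $E_p[g(x_j)]=e^{-\tilde\Lambda}g(\mu+\partial_{p_j})e^{\tilde\Lambda}$. Shifting $p_j$ from $q$ to $q+z$ changes $P_\alpha$ by $\Delta_\alpha=(q+z)^\alpha-q^\alpha$. When a smooth $g$ is replaced by its Taylor polynomial of degree $L$ at $\mu$, $E_p[g(x_j)]$ thus becomes the value at $q=p_j$ of

$$
\langle g\rangle(q)=\sum_{|\delta|\le L}\frac{\partial^\delta g(\mu)}{\delta!}\,
\partial_z^\delta\exp\big[\tilde\Lambda(P+\Delta)-\tilde\Lambda(P)\big]\Big|_{z=0}. \tag{5}
$$

Summation over neurons is the operation $\mathrm{Tr}$, which sends $q^\alpha$ to $P_\alpha$ and $1$ to $N$, and is linear over polynomials in $P$. For $\ell\le L$, we define the *$(\ell,L)$ system* on $\mathcal P_\ell$ by

$$
\frac{d\Lambda}{dt}=\pi_\ell\Big\{\mathrm{Tr}[q\cdot\langle F\rangle]+IP_v
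+\nu w\big(P_v\mathrm{Tr}\langle G\rangle-\mathrm{Tr}[q_v\langle G\rangle]\big)
+\frac\varepsilon2\big[(1-c)P_{vv}+cP_v^2\big]\Big\}, \tag{6}
$$

with $\Lambda(0)=x_0\cdot P$. Comparing coefficients gives $D_\ell$ explicit DEs. Since $\nu N=1+\nu$, they depend on $N$ only through $\nu$, and smoothly.

Let $\mathcal S$ be a finite set of indices containing those of order one, and let $\ell$ be the largest order in $\mathcal S$. The *$\mathcal S$-closure* is the $(\ell,2\ell-1)$ system with all variables outside $\mathcal S$ set to zero and their equations discarded.

### B. Properties of the closures

We assign to each index the weight

$$
\omega_A=\varepsilon^{k-1}s^{r-1}. \tag{7}
$$

To describe the weak-noise limit, let $y\in\mathcal P_\ell$ and $\xi(q)=\sum_\alpha(\partial y/\partial P_\alpha)\nabla q^\alpha$. Let $g(x)$ be smooth. Let $f(x,p)$ be smooth in $x\in\mathbb R^K$, polynomial in $p\in\mathbb R^K$, and zero at $p=0$. We put

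$$
Q[f]=\mathrm{Tr}\,f(\xi(q),q),\qquad 
M[g]=g(\xi(0))+\eta\,\mathrm{Tr}\big[g(\xi(q))-g(\xi(0))\big], \tag{8}
$$

where the functions are expanded about the order-one coefficients of $y$. The limit system is

$$
\frac{dy}{dt}=\pi_\ell\,(B+R+IV),\qquad y(0)=x_0\cdot P, \tag{9}
$$

with

$$
\begin{aligned}
&V=Q[p_v],\qquad B=Q[p\cdot F]+wJ[G],\qquad J[g]=(1+\nu)M[g]V-\nu Q[p_vg],\\
&R=\tfrac12(1-c)Q[p_v^2]+\tfrac12\chi V^2,\qquad \chi=c/s=1-(1-c)\eta .
\end{aligned} \tag{10}
$$

Equation (9) is a truncated Hamilton-Jacobi equation. It makes sense for all $(\eta,\nu,c)\in[0,1]^3$, which includes the limits $N\to\infty$.

**Lemma 1.** *For small $\beta$, the $(\ell,L)$ system has a solution on $[0,T]$, and $\lambda_A=\omega_A[y_A+O(\varepsilon)]$. The solution $y$ of Eq. (9) is bounded uniformly in the input and in $(\eta,\nu,c)$.*

*Proof.* Put $\hat P_\alpha=s\varepsilon^{|\alpha|}P_\alpha$, $\hat q=\varepsilon q$ and $\hat\Lambda=\varepsilon s\Lambda$. The coefficient of $\hat P_A$ in $\hat\Lambda$ is $\lambda_A/\omega_A$. The exponent in Eq. (5) becomes $(\varepsilon s)^{-1}$ times the increment of the centered part of $\hat\Lambda$ under

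$$
\hat P_\alpha\to\hat P_\alpha+s\big[(\hat q+\varepsilon z)^\alpha-\hat q^\alpha\big].
$$

This increment is divisible by $\varepsilon s$. The exponent is therefore polynomial in $\varepsilon$ and $s$, and at $\varepsilon=0$ it equals $z\cdot(\xi(\hat q)-\mu)$, with $\xi$ formed from $\hat\Lambda$.

Multiply Eq. (6) by $\varepsilon s$, and use $\nu/s=(1+\nu)\eta$ and $c/s=\chi$. The resulting system is polynomial in $(\varepsilon,s,\eta,\nu,c)$. At $\varepsilon=0$ it is Eq. (9), since $\xi-\mu$ has no term of degree zero and $L\ge\ell$.

The order-one part of Eq. (9) is the noise-free equation

$$
d\bar x/dt=F(\bar x)+e_v[wG(\bar v)+I], \tag{11}
$$

whose solution is bounded by Eq. (2). The part of order $k\ge2$ is linear in the variables of order $k$, with coefficients and forcing determined by lower orders. Thus $y$ is bounded, and Gronwall's inequality gives the rest. ∎

The link with the stochastic ensemble is proved in Appendix A.

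**Lemma 2.** *For small $\beta$, the $(L,L)$ system reproduces every joint cumulant of order at most $L$ with error $O(\beta^{L+1})$.*

**Theorem 1.** *Let $\omega(\mathcal S)=\max_{A\notin\mathcal S}\omega_A$. For small $\beta$, the $\mathcal S$-closure has a solution on $[0,T]$. It gives every joint cumulant of order at most $2\ell-1$ with error $O(\omega(\mathcal S))$, uniformly in $N\ge2$, $c\in[0,1]$ and the input.*

*Proof.* Take $L=2\ell-1$. By Lemma 1, the variables of the $(L,L)$ system outside $\mathcal S$ are $O(\omega(\mathcal S))$. Those inside $\mathcal S$ therefore satisfy the $\mathcal S$-closure up to a remainder of that size. By Gronwall's inequality, the closure has a solution within $O(\omega(\mathcal S))$ of them.

The monomial coefficients of $P_A$ are bounded independently of $N$, so the same bound holds for the cumulants computed from the two systems. Lemma 2 adds an error $O(\varepsilon^\ell)$. Finally $\varepsilon^\ell\le\omega(\mathcal S)$, because $\mathcal S$ omits the indices with $r=1$ and $k=\ell+1$. ∎

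**Relation to DMA**

Let $\gamma$ be the covariance matrix of one neuron and $\zeta$ the covariance between two different neurons. The covariance of the ensemble average is $\rho=\gamma/N+(1-1/N)\zeta$. If $\mathcal S$ consists of all indices with $k\le2$, then

$$
\tilde\Lambda=\tfrac12\sum_{a,b}\big[(\gamma-\zeta)_{ab}P_{e_a+e_b}+\zeta_{ab}P_{e_a}P_{e_b}\big].
$$

Equation (6) now takes Gaussian averages of cubic Taylor polynomials, and gives

$$
\begin{aligned}
\dot\mu&=F+\tfrac12F''\gamma+e_v(wU_0+I),\\
\dot\gamma&=\mathsf A\gamma+\gamma\mathsf A^{T}+wU_1(\mathsf E\zeta+\zeta\mathsf E)+\varepsilon\mathsf E,\\
\dot\rho&=\mathsf A\rho+\rho\mathsf A^{T}+wU_1(\mathsf E\rho+\rho\mathsf E)+\varepsilon s\mathsf E .
\end{aligned} \tag{12}
$$

Here $\mathsf A=F'+\frac12F'''\gamma$, $\mathsf E=e_ve_v^T$, $U_0=G+\frac12G''\gamma_{vv}$ and $U_1=G'+\frac12G'''\gamma_{vv}$, with the derivatives taken at $\mu$. These are Eqs. (16)–(21) of [6]. Theorem 1 thus proves that DMA has error $O(\beta^4)$.

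**Synchronous response**

By Eq. (12), $\rho$ and $\gamma-\rho$ obey Lyapunov equations with bounded coefficients, forced by $\varepsilon s\mathsf E$ and $\varepsilon(1-s)\mathsf E$, respectively. The $vv$ entries of their propagators exceed $1/2$ over a fixed short time. At any fixed $t>0$, therefore, $\gamma_{vv}/\varepsilon$ is bounded below for small $\beta$. It follows that the closure keeping all orders $k\le\ell$, with $\ell\ge2$, gives the synchronization ratio $S(t)=\zeta_{vv}/\gamma_{vv}$ with error $O(\beta^{2\ell-2})$ at that time.

## III. OPTIMALITY FOR HH NEURON ENSEMBLES

### A. Equations of motion

We take $x=(v,m,h,n)$, unit capacitance, and the functions used in [6]:

$$
\begin{aligned}
F^v&=-g_{\rm Na}m^3h(v-v_{\rm Na})-g_{\rm K}n^4(v-v_{\rm K})-g_{\rm L}(v-v_{\rm L}),\\
F^u&=a_u(v)(1-u)-b_u(v)u\qquad(u=m,h,n),
\end{aligned} \tag{13}
$$

$$
\begin{aligned}
a_m&=\frac{0.1(v+40)}{1-e^{-(v+40)/10}},& b_m&=4e^{-(v+65)/18},\\
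a_h&=0.07e^{-(v+65)/20},& b_h&=\frac1{1+e^{-(v+35)/10}},\\
a_n&=\frac{0.01(v+55)}{1-e^{-(v+55)/10}},& b_n&=0.125e^{-(v+65)/80},
\end{aligned} \tag{14}
$$

and $G(v)=1/(1+e^{-v/10})$. The conductances are positive, and the gates start in $[0,1]$.

The gates remain in $[0,1]$ because the rates are positive. Hence $|F^v|\le C(1+|v|)$, and Gronwall's inequality gives $|v_i|\le C(1+\varrho_i)$. The rates grow at most exponentially, so Eq. (2) holds.

### B. The smallest possible error

A *$d$-dimensional model* assigns to each time $t$ a state $Z_t\in\mathbb R^d$, which is a continuous function of the input on $[0,t]$ in the $L^1$ norm. It predicts the mean potential $\mu_v$ at later times from $Z_t$ and the input after $t$.

This class contains every system $\dot Z=f(t,Z,I)$ with locally Lipschitz $f$, solutions on $[0,T]$, and an arbitrary readout. The variables need not be moments, and the model may depend on $\beta$, $N$ and $c$ in any way. We define

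$$
e_d(\beta,N,c)=\inf_{\text{models}}\ \sup_{I,\,t}\big|\mu_v(t)-\mu_v^{\rm model}(t)\big| . \tag{15}
$$

For $\beta<1$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the weights (7), listed with multiplicity. Let $\ell(d)$ be the least $\ell$ with $\binom{\ell+4}{4}\ge d+2$.

**Theorem 2.** *Consider the HH ensemble with $w\ne0$. For every $d\ge0$ and $\bar c<1$ there are constants $C_1,C_2,\beta_*>0$ such that*

$$
C_1\,\sigma_{d+1}\le e_d(\beta,N,c)\le C_2\,\sigma_{d+1} \tag{16}
$$

*for all $0<\beta\le\beta_*$, $N\ge\max\{2,\ell(d)\}$ and $0\le c\le\bar c$. For $d\ge4$, the upper bound is attained by the closure keeping the $d$ indices of largest weight.*

The lower bound rests on two properties, proved in Appendices B and C. The first is that one common input moves all the scaled cumulants independently.

**Lemma 3.** *Let $w\neq0$, $\eta,\nu\in[0,1]$, $c\in[0,1)$ and $\ell\ge1$. There are $\tau\in(0,T)$, $y_*\in\mathcal P_\ell$ and an $L^1$-continuous family of inputs $I_z$ on $[0,\tau]$, defined for small $z\in\mathcal P_\ell$, such that the solution of Eq. (9) satisfies $y(\tau)=y_*+z$.*

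The second is that every cumulant affects the later mean potential, even when $N\to\infty$.

**Lemma 4.** *Let $w\ne0$, $\tau\in(0,T)$, and let $x_*$ have its gates in $[0,1]$. Let $\nu_*$ be either $0$, or $1/(N-1)$ with $N\ge\max\{2,\ell\}$. There are finitely many inputs $I^j$ on $[\tau,T]$, times $t_j\in(\tau,T]$, a ball $\mathcal B\subset\mathcal P_\ell$ centered at $x_*\cdot P$, and $\kappa>0$ with the following property. For small $\varepsilon$, for $\nu$ near $\nu_*$, and for all $c$, the solutions of the $(\ell,2\ell-1)$ system started at time $\tau$ from $\lambda,\lambda'\in\mathcal B$ satisfy*

$$
\max_j\big|\mu_v(t_j;\lambda,I^j)-\mu_v(t_j;\lambda',I^j)\big|\ge\kappa|\lambda-\lambda'| . \tag{17}
$$

*Proof of Theorem 2.* Put $\ell=\ell(d)$. There are $\binom{\ell+4}4-1\ge d+1$ indices with $r=1$ and $k\le\ell$, so

$$
\sigma_{d+1}\ge\varepsilon^{\ell-1}. \tag{18}
$$

Indices of order greater than $\ell$ have weight at most $\varepsilon^\ell$. The $d+1$ heaviest indices thus lie in the fixed finite set $k\le\ell$. For $d\ge4$, Theorem 1 now gives the upper bound. For $d<4$ we have $\sigma_{d+1}=1$, and the prediction zero suffices.

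Suppose that the lower bound fails. Then there is a sequence of parameters with $\beta\to0$, and of models with error $o(\sigma_{d+1})$. Passing to a subsequence, we may assume that $(\eta,\nu,c)$ converges, that $N$ is constant or tends to infinity, and that the set $\mathcal T$ of the $d+1$ heaviest indices is fixed.

Apply Lemma 3 at the limiting parameters. Then apply Lemma 4 with $x_*$ the order-one part of $y_*$, which lies on a solution of Eq. (11). Let $\lambda(z)$ be the state at time $\tau$ of the $(\ell,2\ell-1)$ system driven by $I_z$. By Lemma 1 and the continuity of Eq. (9) in its parameters,

$$
\lambda_A(z)=\omega_A\big[y_{*A}+z_A+o(1)\big] \tag{19}
$$

uniformly in $z$. For a sufficiently small fixed radius $r_0$, all $\lambda(z)$ with $|z|\le r_0$ eventually lie in $\mathcal B$.

Restrict $z$ to the sphere of radius $r_0$ in the $d+1$ coordinates of $\mathcal T$. The model state $Z_\tau[I_z]$ maps this sphere continuously into $\mathbb R^d$. By the Borsuk-Ulam theorem, $Z_\tau[I_z]=Z_\tau[I_{-z}]$ for some $z$. One coordinate of this $z$ has modulus at least $r_0/\sqrt{d+1}$, so Eq. (19) eventually gives

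$$
|\lambda(z)-\lambda(-z)|\ge r_0\,\sigma_{d+1}/\sqrt{d+1}.
$$

By Eq. (17), continuing both inputs with one of the $I^j$ separates the two values of $\mu_v(t_j)$ in Eq. (6) by at least $\kappa r_0\sigma_{d+1}/\sqrt{d+1}$. By Theorem 1 and Eq. (18), these values differ from the exact means by $O(\varepsilon^\ell)=o(\sigma_{d+1})$.

The model makes the same prediction for both inputs. Its error is therefore at least a fixed multiple of $\sigma_{d+1}$, which is a contradiction. ∎

## IV. REQUIRED NUMBERS OF EQUATIONS FOR HH ENSEMBLES

In this section $w\ne0$, $c\le\bar c<1$ and $\beta\to0$. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants. For $K=4$ there are $\binom{j+3}{3}$ multi-indices of degree $j$. Forming multisets gives the following numbers of indices.

| | $r=1$ | $r=2$ | $r=3$ | $r=4$ | $D_k$ |
|---|---|---|---|---|---|
| $k=1$ | 4 | | | | 4 |
| $k=2$ | 10 | 10 | | | 24 |
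| $k=3$ | 20 | 40 | 20 | | 104 |
| $k=4$ | 35 | 135 | 100 | 35 | 409 |

**Accuracy of DMA**

At most 24 weights exceed $\varepsilon^2$, and at least 34 are no smaller than $\varepsilon^2$. Hence $\sigma_{25}=\cdots=\sigma_{34}=\beta^4$ for every $s$. For all $N\ge3$, the worst-case error of DMA is therefore exactly of order $\beta^4$, and no model with at most 33 variables improves this order.

The Gaussian fourth-order terms in Eq. (12) are $O(\beta^4)$. Whatever their benefit for numerical stability [6], removing them leaves the order of the error on $[0,T]$ unchanged. The omitted third cumulants enter at the same order.

**Noise-strength dependence**

Suppose that $s$ is bounded below, as it is for fixed $N$ or for fixed $c>0$. Then $\omega_A\asymp\varepsilon^{k-1}$, and for $N\ge\ell(d)$ Eq. (16) becomes

$$
e_d\asymp\beta^{2j}\qquad\text{for }D_j\le d<D_{j+1}. \tag{20}
$$

In particular, for $N\ge5$ no model with fewer than 104 variables improves on the order of DMA. The $(3,5)$ system has 104 DEs and error $O(\beta^6)$.

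**Ensemble-size and correlation dependence**

A large ensemble with weak common noise has a small $s$, which changes the ranking of the variables. Counting weights gives the following necessary and sufficient numbers of DEs for $N\ge8$.

| Regime | $O(\beta^2)$ | $O(\beta^4)$ | $O(\beta^6)$ | $O(\beta^8)$ |
|---|---|---|---|---|
| $s$ bounded below | 4 | 24 | 104 | 409 |
| $s\asymp\beta^2$ | 4 | 14 | 44 | 119 |
| $s=O(\beta^6)$ | 4 | 14 | 34 | 69 |

For example, take independent noises and $N\asymp\beta^{-2}$. Then 14 DEs already match the order of DMA. Reaching $O(\beta^6)$ takes 44: the 24 variables of DMA and the 20 third cumulants with $r=1$.

## V. CONCLUSION AND DISCUSSION

We have extended DMA to closures of arbitrary size, and obtained the following results:

(i) for a general ensemble, the error of a closure is bounded by a constant times the largest weight it omits, uniformly in the ensemble size, the noise correlation and the input;

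(ii) for coupled HH neurons, ranking the variables by $\beta^{2(k-1)}s^{r-1}$ gives the best order of error among all continuous models of the same dimension;

(iii) DMA has the optimal order for its size, and Sec. IV gives the exact number of equations needed to improve on it.

The coupling need not be weak. Some restriction on $w$ and $c$ is necessary in (ii): when $w=0$ or $c=1$, the mean potential is that of a single noisy neuron, and 14 DEs give $O(\beta^4)$ for every $N$.

The results have three limitations:

(1) they concern weak noise on a fixed time interval, and the constants depend on $T$, $w$ and $d$;

(2) $C_1$ comes from a compactness argument and may be very small;

(3) the lower bound is a worst case over inputs, so a smaller model may suffice for one prescribed stimulus.

No numerical calculations are reported here. Estimating the constants for physiological spike inputs remains open.

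## APPENDIX A: PROOF OF LEMMA 2

Let $\|\cdot\|_j$ be the $L^j$ norm over the noise. The reflection principle gives $\Pr(\varrho_i>1)\le4e^{-1/(2\varepsilon T)}$. By the Cauchy-Schwarz inequality, $\|e^{C\varrho_i}1_{\varrho_i>1}\|_j$ is then smaller than every power of $\beta$, for any fixed $C$ and $j$. On the event $\varrho_i\le1$, Eq. (2) keeps $x_i$ in a fixed ball. With $\bar x$ from Eq. (11), it follows that

$$
|F(x_i)-F(\bar x)|\le C|x_i-\bar x|+Ce^{C_0\varrho_i}1_{\varrho_i>1}.
$$

The coupling is an average of Lipschitz terms. Exchangeability and Minkowski's inequality thus give

$$
\|x_i(t)-\bar x(t)\|_j\le C\beta+C\int_0^t\|x_i-\bar x\|_j\,dt' .
$$

Hence $\|x_i-\mu\|_j=O(\beta)$ for every $j$, where $\mu$ is the exact mean. Joint cumulants of order $k\ge2$ are therefore $O(\beta^k)$. Splitting on the same event shows that the degree-$L$ Taylor remainders of $F(x_i)$ and $G(v_i)$ at $\mu$ are $O(\beta^{L+1})$ in every $L^j$.

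We measure polynomials in $p_1,\dots,p_N$ by their largest monomial coefficient. Consider a monomial of degree at most $L$ in Eq. (4). At most $L$ values of $i$ contribute to it, and the sum over presynaptic neurons is an average. Each coefficient of $E_p[Z]$ is, up to a factorial, a joint cumulant of $Z$ with components of $x$, and is bounded by $C\|Z\|_2$. Replacing $F$ and $G$ by their Taylor polynomials thus produces a residual $O(\beta^{L+1})$.

After this replacement, each coefficient of $E_p[g(x_j)]$ is a polynomial in the cumulants of neuron $j$ and of the neurons occurring in the monomial, with coefficients smooth in $\mu$. Up to relabeling, these expressions belong to a finite list independent of $N$. This has two consequences. Deleting the cumulants of order greater than $L$ changes the right side by $O(\beta^{L+1})$. Moreover, the truncated right side is Lipschitz on bounded sets, uniformly in $N$.

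The solution of the $(L,L)$ system, with $P_\alpha=\sum_ip_i^\alpha$ inserted, solves this truncated equation exactly. It is bounded by Lemma 1 and has the correct initial value. Gronwall's inequality completes the proof. Linear independence of the $P_A$ was not used, so the result holds for all $N\ge2$. ∎

## APPENDIX B: BRACKETS GENERATED BY THE HH ENSEMBLE

We now regard $Q[f]$ and $M[g]$ as commuting symbols, linear in $f$ and $g$, with $M[1]=1$. For functions of $(x,p)$ put $\{f,f'\}=\partial_pf\cdot\partial_xf'-\partial_xf\cdot\partial_pf'$. A bracket on polynomials in the symbols is defined by antisymmetry, the Leibniz rule and

$$
\begin{aligned}
&\{Q[f],Q[f']\}=Q[\{f,f'\}],\qquad \{M[g],M[g']\}=0,\\
&\{Q[f],M[g]\}=M[\varphi_0]+\eta Q[\varphi-\varphi_0],\qquad \varphi=\{f,g\},\quad\varphi_0=\varphi|_{p=0}.
\end{aligned} \tag{B1}
$$

For $\eta\ne0$, the substitution $Q[f]\mapsto f$, $M[g]\mapsto\eta g$ turns these rules into the canonical bracket. The element $M[1]$ is central and may be set to 1 afterwards. The Jacobi identity therefore holds, and it extends to $\eta=0$ because it is polynomial in $\eta$.

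Fix any base point $x_b$. Expand all arguments about $x_b$, and grade products by their total degree in $x-x_b$. The bracket lowers this degree by one, so it extends continuously to formal series. By the *completion* of a subspace we mean the set of series that agree with members of it to arbitrarily high degree. The completion of a Lie algebra is a Lie algebra.

We identify a single-neuron vector field $X$ with $Q[p\cdot X]$, so that the bracket becomes the commutator and $V=\partial_v$. The derivation $\mathcal D=\{V,\cdot\}$ differentiates the argument of each symbol with respect to $v$. Throughout, $w\ne0$.

**Lemma B1.** *Let $\mathfrak k$ be the completion of the Lie algebra generated by $V$ and the $\mathcal D^jB$ with $j\ge1$. Then $\mathfrak k$ contains every single-neuron vector field and every $M[g]V$.*

*Proof.* We first separate the terms of $B$. The operator

$$
\mathcal E(\partial)=\partial^2\big(\partial+\tfrac1{18}\big)\big(\partial+\tfrac1{20}\big)\big(\partial+\tfrac1{80}\big),\qquad \partial=\partial_v,
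$$

annihilates $F^v$, $b_m$, $a_h$ and $b_n$. With $f^{[j]}=\partial^j\mathcal E(\partial)f$, the algebra $\mathfrak k$ thus contains, for all $j\ge0$,

$$
a_m^{[j]}(1-m)\partial_m+a_n^{[j]}(1-n)\partial_n-b_h^{[j]}h\,\partial_h+wJ[G^{[j]}]. \tag{B2}
$$

We claim that the quadruples $(a_m^{[j]},a_n^{[j]},b_h^{[j]},G^{[j]})$, truncated at any fixed degree in $v-v_b$, span all quadruples of polynomials of that degree. Otherwise there are constant-coefficient differential operators $\Pi_1,\dots,\Pi_4$, not all zero, such that

$$
\mathcal E(\partial)\,(\Pi_1a_m+\Pi_2a_n+\Pi_3b_h+\Pi_4G)
$$

has zero Taylor series at $v_b$. This meromorphic function then vanishes identically. However, the four functions have poles, and these lie on the distinct lines $\mathrm{Re}\,v=-40,-55,-35,0$, respectively. A nonzero constant-coefficient operator cannot remove a pole, which proves the claim. Hence, for every series $f(v)$,

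$$
f(1-m)\partial_m,\quad f(1-n)\partial_n,\quad fh\,\partial_h,\quad J[f]\ \in\mathfrak k . \tag{B3}
$$

Subtracting such terms from $\mathcal DB$ leaves

$$
-\Gamma\partial_v-b_m'm\,\partial_m+a_h'(1-h)\partial_h-b_n'n\,\partial_n,\qquad 
\Gamma=g_{\rm Na}m^3h+g_{\rm K}n^4+g_{\rm L}.
$$

These four terms are eigenvectors of $\mathcal D$ with the distinct eigenvalues $0,-\frac1{18},-\frac1{20},-\frac1{80}$. Each therefore belongs to $\mathfrak k$.

For a gate $u$ we have $[f(1-u)\partial_u,\,f'u\,\partial_u]=ff'\partial_u$, where $f$ and $f'$ are any two functions of $v$. One of them may be chosen arbitrarily, while the other is an exponential. Thus $f(v)\partial_u\in\mathfrak k$ for all $f$, and by Eq. (B3) also $f(v)u\,\partial_u\in\mathfrak k$.

Bracketing $\Gamma\partial_v$ three times with the $\partial_u$ gives $m\partial_v$, $h\partial_v$ and $n\partial_v$. The identity

$$
[m\partial_v,\,v^j\partial_m]=jv^{j-1}m\,\partial_m-v^j\partial_v
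$$

then gives $v^j\partial_v$. Also $[u\partial_v,v\partial_{u'}]=u\partial_{u'}$ for $u\ne u'$. Hence $\mathfrak k$ contains all linear fields, and $v^j\partial_a$ for every coordinate $a$ and every $j$.

The homogeneous fields of degree $j$ in $\mathfrak k$ form a finite-dimensional space invariant under brackets with linear fields. This space is therefore invariant under linear changes of variables of positive determinant. It contains $l(x)^j\partial_a$ for every linear form $l$, and such powers span the homogeneous polynomials. This proves the first assertion.

Equation (B3) and the definition of $J$ now give $M[f(v)]V\in\mathfrak k$. For $g=g(m,h,n)$ we have $\{g\partial_v,M[f]V\}=M[g\,\partial_vf]V$, which yields all monomials and proves the second assertion. ∎

Let $\mathcal Q_r$ and $\mathcal M_r$ be the spans of products of $r$ symbols $Q$ and $M$, respectively, with polynomial arguments. On $r$-fold tensor products, $\mathcal D$ acts as $\partial_{v_1}+\dots+\partial_{v_r}$, which is surjective on polynomials. Hence

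$$
\mathcal D\mathcal Q_r=\mathcal Q_r,\qquad \mathcal D\mathcal M_r=\mathcal M_r . \tag{B4}
$$

**Lemma B2.** *Let $c<1$. Let $\mathfrak i$ be the completion of the ideal generated by $V$ in the Lie algebra generated by $V$ and $B+R$. Then $\mathcal Q_r\subset\mathfrak i$ for all $r\ge1$.*

*Proof.* Since $\mathcal DR=0$, we have $\mathfrak k\subset\mathfrak i$. Lemma B1 gives $B\in\mathfrak k$, so $\mathfrak i$ is invariant under $\{R,\cdot\}$. By Eq. (B1),

$$
\{R,M[v]\}=[(1-c)\eta+\chi]V=V .
$$

Consequently

$$
\{R,M[v]V\}=V^2,\qquad \{R,Q[vp_v]\}=(1-c)Q[p_v^2]+\chi V^2 .
$$

Thus $V^2$ and $Q[p_v^2]$ belong to $\mathfrak i$. Two brackets of $Q[p_v^2]$ with $Q[vp_u]$ give $2Q[p_u^2]$. The identity $\{Q[p_a^2],Q[f]\}=2Q[p_a\partial_af]$ then gives $\mathcal Q_1\subset\mathfrak i$ by induction on the degree in $p$, starting from the vector fields.

Suppose that $\mathcal Q_r\subset\mathfrak i$, and let $Y\in\mathcal Q_r$. From $\{V^2,Y\}=2V\mathcal DY$ and Eq. (B4), we get $V\mathcal Q_r\subset\mathfrak i$. The case $r=1$ gives $VQ[f]\in\mathfrak i$. In

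$$
\{VQ[f],Y\}=Q[f]\,\mathcal DY+V\{Q[f],Y\},
$$

the last term lies in $V\mathcal Q_r$. Equation (B4) therefore gives $\mathcal Q_{r+1}\subset\mathfrak i$. ∎

**Lemma B3.** *Let $\mathfrak o$ be the completion of the smallest linear space that contains $M[v]$ and is invariant under $\{B,\cdot\}$ and $\{V,\cdot\}$. Then $\mathcal M_r\subset\mathfrak o$ for all $r\ge1$.*

*Proof.* By the Jacobi identity and continuity, $\mathfrak o$ is invariant under brackets with $\mathfrak k$. Since $\{g\partial_v,M[v]\}=M[g]$, it contains $\mathcal M_1$. For $Y\in\mathcal M_r$ we have $\{M[g]V,Y\}=M[g]\,\mathcal DY$, and Eq. (B4) completes the induction. ∎

## APPENDIX C: PROOFS OF LEMMAS 3 AND 4

**Proof of Lemma 3**

Let $Y$ be a polynomial in the symbols, each of whose terms contains a factor $Q$. Substituting Eq. (8) and applying $\pi_\ell$ defines a smooth vector field $X_Y$ on $\mathcal P_\ell$. We first show that

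$$
[X_Y,X_{Y'}]=X_{\{Y,Y'\}} . \tag{C1}
$$

For $\eta>0$, choose an integer $N'\ge\ell$ and put $s'=1/(N'\eta)$. Represent the symbols faithfully up to degree $\ell$ by $P_\alpha=s'\sum_{i\le N'}p_i^\alpha$. Then $\xi(p_i)=\nabla_{p_i}y/s'$. The expressions (8) are the values at $x=\nabla y/s'$ of the functions

$$
s'\sum_if(x_i,p_i)\qquad\text{and}\qquad \frac1{N'}\sum_ig(x_i).
$$

The canonical brackets of these functions, divided by $s'$, obey Eq. (B1). The derivative of $X_{Y'}$ along $X_Y$ is

$$
\pi_\ell\Big[\frac1{s'}\,\partial_xY'\cdot\Big(\partial_pY+\frac1{s'}\nabla^2y\;\partial_xY\Big)\Big].
$$

Truncating $X_Y$ has no effect here, because $\partial_xY'$ vanishes at $p=0$. Antisymmetrization removes the Hessian term and gives Eq. (C1). Both sides are polynomial in $\eta$, so the identity also holds at $\eta=0$.

At the initial point $y_0=x_0\cdot P$ we have $\xi\equiv x_0$. With base point $x_0$, the value $X_Y(y_0)$ therefore depends only on the degree-zero part of $Y$. For $Y=\prod_{\alpha\in A}Q[p^\alpha]$ with $k\le\ell$, it equals $P_A$. By Lemma B2 and Eq. (C1), the ideal generated by $X_V$ spans $\mathcal P_\ell$ at $y_0$. Hence the two fields

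$$
\partial_t+X_{B+R}+I_\pm X_V
$$

generate a Lie algebra of full rank at $(0,y_0)\in\mathbb R\times\mathcal P_\ell$.

We use the following form of Krener's theorem [14]. If smooth fields generate a Lie algebra of full rank at a point of a $j$-dimensional manifold, then some composition of $j$ of their flows, started at that point, has Jacobian of rank $j$ with respect to the $j$ durations. These durations may be taken positive and arbitrarily small.

Let $(\tau,y_*)$ be the endpoint so obtained, with $\tau<T$. By the inverse function theorem, the durations are smooth functions of the endpoint near $(\tau,y_*)$. Holding the time coordinate at $\tau$ gives the inputs $I_z$. Their switching times are continuous in $z$, so they are continuous in $L^1$. ∎

**Proof of Lemma 4**

At $\varepsilon=0$, Eq. (6) has the solution $\bar x(t)\cdot P$, where $\bar x$ solves Eq. (11) from $\bar x(\tau)=x_*$. Let $\Psi\in\mathcal P_\ell$ be a linear perturbation of this solution. For finite $N$, it obeys

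$$
\dot\Psi=\sum_ip_i\cdot\big[\Phi_i(\bar x+\partial_p)-\Phi_i(\bar x)\big]\Psi , \tag{C2}
$$

where $\bar x$ is repeated for all neurons. The expansion in $\partial_p$ terminates at degree $\ell$.

For a smooth function $\phi(x_1,\dots,x_N)$, define the pairing

$$
(\Psi,\phi)_{\bar x}=[\Psi(\partial)\phi](\bar x,\dots,\bar x).
$$

Then $\frac d{dt}(\Psi,\phi)_{\bar x}=(\Psi,\Phi\cdot\nabla\phi)_{\bar x}$. For $\phi=e^{p\cdot x}$ this is Eq. (C2), and exponentials span all finite Taylor expansions.

Now let $\phi$ be a polynomial in the symbols $M[g]$, read as the averages $N^{-1}\sum_ig(x_i)$. The last identity becomes

$$
\frac d{dt}(\Psi,\phi)_{\bar x}=\big(\Psi,\{B+IV,\phi\}\big)_{\bar x}. \tag{C3}
$$

When $P_\alpha(\partial)=\sum_i\partial_i^\alpha$ acts on a product of averages, a term whose derivatives are shared among $j$ factors is again a product of averages, multiplied by $N^{1-j}$. The pairing is therefore polynomial in $1/N$. Thus Eq. (C3) extends to $\nu=0$, where $P_\alpha(\partial)$ acts as the derivation $M[g]\mapsto M[\partial^\alpha g]$.

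Set $\nu=\nu_*$. The perturbation of the mean potential is $(\Psi,M[v])_{\bar x}$. Suppose that it vanishes on $(\tau,T]$ for every piecewise constant input with values $I_\pm$. Following the observability argument of [15], we differentiate with respect to the durations of the pieces, last piece first, setting each duration to zero in turn.

By Eq. (C3), $\Psi(\tau)$ then annihilates every iterated bracket of $B$ and $V$ applied to $M[v]$. The pairing involves only degrees at most $\ell$ in $x-x_*$. Lemma B3, with base point $x_*$, shows that $\Psi(\tau)$ annihilates every $\mathcal M_r$. We deduce that $\Psi(\tau)=0$ in each of the two cases.

(a) For finite $N$, take $\phi=\Psi(x-x_*)$, which is a polynomial in the averages. The pairing is a positively weighted sum of squares of the monomial coefficients of $\Psi$. Since $N\ge\ell$, this gives $\Psi=0$.

(b) For $\nu_*=0$, pair $P_A$ with $\phi_{A'}=\prod_{\alpha\in A'}M[(x-x_*)^\alpha]$. If $r(A)<r(A')$, some factor is not differentiated and the pairing vanishes. If $r(A)=r(A')$, every factor must be differentiated exactly once, and the pairing is nonzero precisely when $A=A'$. The pairing matrix is thus triangular and invertible, and $\Psi=0$.

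Since $\mathcal P_\ell$ is finite-dimensional, finitely many pairs $(I^j,t_j)$ suffice to detect every nonzero $\Psi(\tau)$. The map $\lambda\mapsto(\mu_v(t_j;\lambda,I^j))_j$ therefore has an injective differential $\mathcal O$ at $\lambda=x_*\cdot P$, $\varepsilon=0$, $\nu=\nu_*$. Choose $\kappa>0$ with $\max_j|(\mathcal O\Psi)_j|\ge2\kappa|\Psi|$.

Solutions of Eq. (6) depend smoothly on the initial data and the parameters, and $c$ occurs only multiplied by $\varepsilon$. On a small ball $\mathcal B$, for small $\varepsilon$ and $\nu$ near $\nu_*$, the differential thus stays within $\kappa$ of $\mathcal O$. Integrating along the segment from $\lambda'$ to $\lambda$ gives Eq. (17). ∎
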